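\documentclass[aps,twocolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\QQ}{\mathbb{Q}(\tau)}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}
\title{Growing Icosahedral and Decagonal Quasicrystals
from a Single Point Defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A point defect that drives the forced growth of a quasicrystal
throughout three-dimensional (3D) space is constructed. Earlier 3D
versions of forced growth leave unbounded lines of mismatches. We prove
that an explicit icosahedral quasicrystal with three atomic species
grows from a finite seed, by one finite-range rule applied in any
order, with no defect outside the seed. All atomic positions are exact,
and the defect is purely chemical. After a quasiperiodic labeling, the
same rule grows exact Ammann rhombohedral tilings, and stacks of
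perfect Penrose layers with no decapod layer.
\end{abstract}

\maketitle

Icosahedral alloys~\cite{Shechtman} were interpreted as quasiperiodic
crystals soon after their discovery~\cite{Levine}. Their growth has
been harder to explain than their structure. The correct position of a
surface atom can depend on atoms arbitrarily far away, whereas the
forces that place it have a short range.

Tiling models make the difficulty precise. Attaching any tile that fits
leads to errors~\cite{Penrose,Dworkin}. Onoda {\em et al.}\ therefore
attached only tiles that are forced by their
surroundings~\cite{Onoda}. Growth from a perfect Penrose seed then ends
at a dead surface, but growth from a suitable point defect, a
``decapod,'' covers the plane with no further defect. Fernique and
Galanov extended the rule to any finite range. They proved that, for
golden-octagonal tilings and suitable seeds, it builds everything that
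a given perfect patch determines~\cite{Fernique}.

The decapod has been carried to 3D in two ways. Jeong grew perfect
Penrose layers of the cartwheel type on a decapod layer, using lateral,
vertical and nucleation rules~\cite{Jeong}. As a planar tiling, the
bottom layer has only a point defect. It differs from the next layer
along a flipped semi-infinite worm, however, so the 3D structure has a
half-line of stacking mismatches. Hann, Socolar and Steinhardt grew
icosahedral Ammann tilings from ``triacontapod'' seeds~\cite{Hann}.
They found that growth continues with high probability, but that it
necessarily produces line defects, with a number of mismatches
proportional to the cluster radius. To our knowledge, forced growth
from an isolated point defect has not been obtained in 3D.

In this Letter we prove two results.

{\em 1. There is an icosahedral quasicrystal with three species for
which forced attachment of finite range, started from a finite seed,
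fills all of space. The atomic positions are exactly those of the
perfect quasicrystal. So are the species, outside one layer of bounded
thickness. This layer fits its surroundings everywhere except at the
seed: for some $c>0$ and all large $|y|$, the ball with center $y$ and
radius $c|y|$ is a perfect patch.}

{\em 2. Every nonsingular 3D projection tiling with polyhedral windows
over $\mathbb{Q}(\sqrt5)$, as defined below, can be grown exactly in
the same way once an arbitrarily small fraction of its vertices is
labeled quasiperiodically. The only defect is a point defect of the
labels.}

The second result covers a dense set of Ammann tilings. It also covers
stacks of identical Penrose layers, with a Fibonacci sequence of two
layer types, for a dense set of Penrose tilings. Neither the cartwheel
nor the decapod layer of Ref.~\cite{Jeong} is needed.

We build on two known ideas. The seed must pin the position of the
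window~\cite{Dotera,Hann}, and linear relations among window faces let
some worms fix the orientation of
others~\cite{Katz,Levitov,Fernique}. The new ingredients are worm
planes that contradict one another only at a point, and a proof that
they keep the surface from ever becoming dead.

We begin with the rule, which we call ``Rule-F.'' Fix a range $r$.
Consider a tile that touches the cluster without overlapping it, and
take the cluster tiles within distance $r$ of it. The tile may be
attached if these tiles occur together in some perfect tiling, and
every perfect tiling that contains them also contains the new tile.
Tiles are never removed or relabeled. The order of attachment is
arbitrary, provided that no attachable tile is ignored forever.

Two restrictions explain the form of our results. First, the seed needs
a defect~\cite{Onoda,Hann}. A perfect finite seed lies in more than one
perfect tiling, and every forced tile lies in all of them.

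Second, an unlabeled periodic Penrose stack cannot be grown from a
point defect alone. Consider any rule that attaches a prism only when
it is implied, in such a stack, by some prisms within distance $r$. The
rules of Ref.~\cite{Jeong} are of this kind. Suppose that a finite seed
fills the upper half-space, with all arrow and stacking mismatches in a
bounded set. The high layers are then copies of one Penrose tiling.
Apart from finitely many exceptional tiles, the crystal coincides with
the periodic stack $Z$ of that tiling. Take a ball $B$ containing the
seed and all tiles within $r$ of the exceptional ones. Penrose tilings
are repetitive and nonperiodic, so another stack $\tilde Z\ne Z$ agrees
with $Z$ on the tiles meeting $B$. By induction, each tile attached
outside $B$ is implied by tiles common to $Z$ and $\tilde Z$, and so
lies in both. Their high layers then coincide, a contradiction.

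We now define the quasicrystals. Let $\tau=(1+\sqrt5)/2$ and
$\OO=\mathbb{Z}[\tau]$. A prime denotes the conjugation
$\tau\mapsto-1/\tau$, applied to each coordinate of a vector. Let $A$
consist of the 12 cyclic permutations of $(\pm\tau,\pm1,0)$. Let $P$
consist of the 8 vectors $(\pm1,\pm1,\pm1)$ and the 12 cyclic
permutations of $(\pm\tau^{-1},\pm\tau,0)$. These are the fivefold and
threefold directions of an icosahedron. The icosahedral module
\begin{equation}
M=\{x\in\QQ^3:\ a\cdot x\in\OO\ \text{for all}\ a\in A\}
\end{equation}
contains $\OO^3$. Each $p\in P$ equals $a-b/\tau$ for some $a,b\in A$
[see Eq.~(\ref{e.three})], so $a\cdot M=p\cdot M=\OO$.

A ``model'' is a finite list of pairs $(L_j,W_j)$. Each
$L_j\subset\QQ^3$ is a finite union of cosets of $M$, with $L_1=M$.
Each window $W_j$ is a solid convex polyhedron with vertices in
$\QQ^3$. In the pattern $\Lambda(\gamma)$ with phason shift
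$\gamma\in\mathbb{R}^3$, a site $x\in L_j$ has label $j$ when
$x'-\gamma\in W_j$. The labeled sites are the atoms.

Write each face inequality of a window as $n'\cdot\xi\le w'$, with
$n\in\QQ^3$ and $w\in\QQ$. We use a single pair $\pm n$ for each
direction, and $\NN$ is the set of all these normals. A site $x\in L_j$
and a face of $W_j$ define a ``sheet'' $(n,t)$ with offset
$t=n\cdot x-w$. We place it on the plane $n\cdot z=t$, which passes at
a bounded distance from $x$. We also admit $(-n,-t)$, the same sheet
with reversed orientation. The set of offsets for $n$ is denoted by
$T_n$; it lies in $\OO/d$ for some integer $d$. The sign of a sheet is
\begin{equation}
\sigma_\gamma(n,t)=\sgn\,(t'-n'\cdot\gamma),
\end{equation}
and $\gamma$ is generic if no sign vanishes. A site then has label $j$
exactly when all its sheets for $W_j$ have sign $-1$. Sheets with small
$|t'-n'\cdot\gamma|$ are the usual worm planes.

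Space is cut into bounded tiles by a fixed local prescription, such as
the Voronoi construction, and each tile displays the atoms it contains
with their labels. The perfect tilings are those of the translates of
generic $\Lambda(\gamma)$, together with their local limits. Since
Rule-F involves finite patches only, it suffices to test it against the
generic ones.

For result 1 we take $L_1=L_2=L_3=M$ and
\begin{equation}
\begin{split}
W_1&=\{\xi:\ a'\cdot\xi\le1/\sqrt5\ \ (a\in A)\},\\
W_2&=\{\xi:\ p'\cdot\xi\le1\ \ (p\in P)\},\\
W_3&=\{\xi:\ a'\cdot\xi\le2/\sqrt5\ \ (a\in A)\}.
\end{split}
\label{e.windows}
\end{equation}
These are a regular dodecahedron, icosahedron and dodecahedron, with
inradii $0.380$, $0.577$ and $0.761$. Each circumradius is less than
$1.26$ times the inradius, so $W_1\subset W_2\subset W_3$. Thus $W_3$
fixes the atomic positions and the three shells define three species.
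The tiles are the Voronoi cells. As $0,\pm1,\pm2$ represent all classes
of $\OO$ modulo $\sqrt5$, we have
\begin{equation}
T_a=\tfrac{1}{\sqrt5}\OO\setminus\OO,\qquad T_p=\OO .
\end{equation}

The defect is made at $\gamma=0$. The only sheets with an undefined
sign are the ten ``singular'' planes $p\cdot z=0$. With $e=(1,1,1)$,
put
\begin{equation}
\begin{split}
\sigma(n,t)&=\sgn\,t'\qquad(t\ne0),\\
\sigma(p,0)&=\sgn\,(p'\cdot e)\qquad(p\ne\pm e),\\
\sigma(\pm e,0)&=\mp1 ,
\end{split}
\label{e.defect}
\end{equation}
and let $X$ be the labeled tiling with these signs. If the second line
were used for $\pm e$ as well, we would obtain a perfect tiling, the
limit of $\Lambda(\gamma)$ as $\gamma\to0$ near the direction $-e$.
Thus $X$ is a perfect tiling with one worm plane flipped. The flip
changes only label 2, and only at sites with $e\cdot x=\pm1$, so it
moves no atom.

After the flip, $\sigma(p,0)=+1$ on the tetrahedron
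\begin{equation}
\Theta=\{-e,\ (1,1,-1),\ (1,-1,1),\ (-1,1,1)\}.
\end{equation}
These four vectors sum to zero, so no $\gamma$ has $p'\cdot\gamma<0$
for all of them. The signs are therefore contradictory.

The contradiction is visible only near the origin, because no three
threefold axes are coplanar. Indeed, up to symmetry a pair of axes is
either $(\pm\tau^{-1},\tau,0)$ or $(1,1,\pm1)$, and neither of the
planes they span contains another axis. Any three singular planes thus
meet only at the origin~\cite{note}. By compactness of the unit sphere,
there is a $c>0$ such that at most two of them come within $2c|y|$ of
any $y\ne0$.

Choose $\rho$ so that the tiles containing a point are determined by
the signs of the sheets within $\rho$ of it. For $|y|\ge\rho/c$,
consider the sheets within $\rho$ of the ball $B(y,c|y|)$. Only
finitely many have $|t'|\le1$, so every sufficiently small $\gamma$
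reproduces their signs for $t\ne0$. At most two are singular, and their
conjugate normals are independent, so a small generic $\gamma$ can
reproduce those signs too. Hence $X$ is perfect on $B(y,c|y|)$.

Given $r$, we take as the seed all tiles of $X$ that meet a
sufficiently large ball about the origin. Suppose that the cluster
contains the seed and is part of $X$. Throughout the range of any
candidate tile, $X$ agrees with a perfect tiling. A tile allowed by
Rule-F belongs to that tiling and hence to $X$. So Rule-F never makes a
mistake. Moreover, an attachable tile stays attachable when others are
added, and the final cluster does not depend on the order.

It remains to show that growth never stops. We first establish two
facts about what can be read from a patch of $X$, wherever it lies.

(R1) {\em For each $\delta>0$ there is a radius $R_\delta$ with the
following property. A translate of a generic pattern that agrees with
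$X$ on a ball of radius $R_\delta$ equals $\Lambda(\gamma)$, with
$\gamma$ generic and $|n'\cdot\gamma|<\delta$ for all $n\in\NN$.}

(R2) {\em After enlarging $\rho$, there is a $\delta_0>0$ with the
following property. If all $|n'\cdot\gamma|<\delta_0$ and the generic
pattern $\Lambda(\gamma)$ agrees with $X$ on $B(z,\rho)$, then
$\sigma_\gamma=\sigma$ on every sheet through $z$.}

Both rest on a standard density property. Let $\Gamma$ be $M$ or
$M\cap n^\perp$, and let $E$ and $E'$ be the real spans of $\Gamma$ and
$\Gamma'$. The pairs $(x,x')$ with $x\in\Gamma$ form a lattice in
$E\times E'$. Multiplication by $\tau^k$ preserves $\Gamma$ and makes a
unit cell as thin as we wish along $E'$. Hence, for any $y\in E$ and
$\xi\in E'$, some $x\in\Gamma$ has $|x'-\xi|<\epsilon$ and
$|x-y|<C(\epsilon)$.

For (R1), a large ball therefore contains atoms of label 1 whose
conjugates are $\epsilon$-dense in $W_1$. If the other pattern is
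$\Lambda(\gamma_0)+v$, sharing one such atom gives $v\in M$, and the
pattern is $\Lambda(\gamma)$ with $\gamma=\gamma_0+v'$. The
$\epsilon$-dense set must stay in $W_1$ when shifted by $-\gamma$, so
$|\gamma|\le\epsilon$.

For (R2), the signs agree automatically if $|t'|\ge\delta_0$. Otherwise
orient the sheet so that $t=n\cdot x_0-w$, with $x_0\in L_j$ and
$(n,w)$ a face of $W_j$. The density property gives a site
$x\in x_0+(M\cap n^\perp)$ at a bounded distance from $z$, with $x'$
close to the center of that face. For small $\delta_0$, both $x'$ and
$x'-\gamma$ satisfy all the other face inequalities strictly. In both
patterns, $x$ thus has label $j$ exactly when the sheet has sign $-1$.

Next we describe how a sheet acquires its sign before it can be read.
Choose positive rationals $h_n=h_{-n}$ and a number $\kappa<1$. Define
\begin{equation}
\|z\|=\max_{n\in\NN}\frac{n\cdot z}{h_n},\qquad K=\{z:\|z\|\le1\}.
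\end{equation}
The ``level'' of a sheet $(n,t)$ is $\ell=|t|/h_n$. For $t\ne0$, we
call a point $z$ of the sheet a ``relay point'' if it satisfies two
conditions.

(a) $|m\cdot z|\le\kappa\ell h_m$ for every $m\in\NN$ other than
$\pm n$.

(b) There are sheets $(m_i,t_i)$ through $z$, with $m_i\ne\pm n$ and
$\sigma(m_i,t_i)=\sigma(n,t)$, such that $n=\sum_ic_im_i$ with
$c_i\in\QQ$ and $c_i'>0$.

Condition (a) puts $z$ well inside a face of $\ell K$. Condition (b)
gives $t=\sum_ic_it_i$, and so
\begin{equation}
t'-n'\cdot\gamma=\sum_ic_i'\,(t_i'-m_i'\cdot\gamma).
\label{e.relay}
\end{equation}
Any $\gamma$ that gives the correct signs to the sheets $(m_i,t_i)$
therefore gives the correct sign to $(n,t)$.

In the model (\ref{e.windows}), every sheet with $t\ne0$ has a relay
point for $h_a=1$, $h_p=0.9$ and $\kappa=0.95$. To verify this we
orient the sheet so that $t'>0$; the offset $t$ may have either sign.

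Take first a fivefold sheet $(b,t)$ with $b=(\tau,-1,0)$. We use
\begin{equation}
b=-\tau(-e)-\tau a,\qquad a=(0,\tau,1),
\label{e.five}
\end{equation}
and the point $z=tz_0$, where $z_0=(1,-1,0)/\tau^2$. Both coefficients
have conjugate $1/\tau>0$, and
\[
b\cdot z=t,\qquad e\cdot z=0,\qquad a\cdot z=-t/\tau .
\]
The singular sheet $(-e,0)$ has sign $+1$. The offset $-t/\tau$ lies in
$T_a$ and has conjugate $\tau t'>0$. This proves (b). For the other
normals, $|m\cdot z_0|$ is at most $1/\tau$ on $A$ and at most
$\sqrt5/\tau^2<0.855=\kappa h_p$ on $P$. This proves (a). The twelve
rotations generated by cyclic permutations and double sign changes
preserve $\Theta$ and $P$, and act transitively on $A$. They supply
relay points for all fivefold sheets. This is where the defect acts:
each of the four tetrahedral planes passes signs outward, from level
$|t|/\tau$ to level $|t|$, for three of the twelve fivefold normals.

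Take next a threefold sheet $(p,t)$ with
\begin{equation}
p=(\tau^{-1},\tau,0)=a-b/\tau,
\label{e.three}
\end{equation}
where now $a=(\tau,1,0)$ and $b=(\tau,-1,0)$. The conjugate
coefficients are $1$ and $\tau$. There is a unit $u$ of $\OO$ with
\[
0<u/t\le1,\qquad0<u'/t'\le1 .
\]
To see this, multiply $t$ by a unit so that $t,t'>0$. Then $(t,t')$
lies in the cone spanned by the pairs belonging to $\tau^{2k}$ and
$\tau^{2k+2}$, for some $k$. These two units form an integer basis of
$\OO$, so $t$ is a combination of them with nonnegative integer
coefficients. One with a nonzero coefficient serves as $u$.

Put $z=(t-u)z_1+uz_2$, where
\[
z_1=\tfrac12(\tau^{-1},1,0),\qquad
z_2=\tfrac{1}{2\sqrt5}(\tau^{-2},\tau^2,0).
\]
Then $p\cdot z=t$ and
\begin{equation}
a\cdot z=t-u+\frac{\tau u}{\sqrt5},\qquad b\cdot z=-\frac{u}{\sqrt5}.
\end{equation}
Both numbers lie in $T_a$ because $u$ is a unit. Their conjugates,
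$t'-u'+u'/(\tau\sqrt5)$ and $u'/\sqrt5$, are positive, which proves
(b). The maxima of $|m\cdot z_1|$ and $|m\cdot z_2|$ are $1$ and
$\tau^3/(2\sqrt5)<1$ on $A$. On $P\setminus\{\pm p\}$ they are $\tau/2$
and $2/\sqrt5$, both less than $0.9$. Since $z/t$ is a convex
combination of $z_1$ and $z_2$, and $\ell=|t|/0.9$, condition (a)
follows. No singular sheet was used, so icosahedral rotations cover all
$p\in P$.

We can now prove that Rule-F fills space. The argument applies to any
model with the singular sheets and signs (\ref{e.defect}) in which
every other sheet has a relay point. It uses Hoffman's
bound~\cite{Hoffman}: for a solvable system of linear inequalities, the
distance from a point to the solution set is at most a constant times
the largest violation, and the constant depends only on the coefficient
matrix.

Choose $D$ so that $|v|\le2\rho$ implies $\|v\|<D$. Call a sheet
``critical'' if $|t'|<\delta$. All levels lie in $\OO/q$ for a fixed
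integer $q$, and a nonzero $\Delta\in\OO/q$ has
$|\Delta\Delta'|\ge q^{-2}$. For a difference $\Delta$ of two critical
levels, $|\Delta'|<2\delta/\min_n h_n$. We may therefore fix
$\delta\le\delta_0$ so small that distinct critical levels differ by
more than $2D+1$.

Suppose that the cluster covers $sK$, with $s$ large. We show that it
grows to cover $(s+1)K$. Below, ``bounded'' means bounded independently
of $s$ and $r$. A sheet is ``new'' if it is critical and its level
exceeds $s-D$, and ``old'' otherwise. It is ``known at $y$'' if every
translated generic pattern that agrees with the cluster within a
suitable bounded distance of $y$ is a $\Lambda(\gamma)$ giving it the
sign $\sigma$. The tiles at $y$ are forced once all sheets within
$\rho$ of $y$ are known there.

{\em Old sheets are known.} Let $y$ be at a bounded distance from $sK$.
A ball of radius $R_\delta$ fits inside $sK$ at a bounded distance from
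$y$. By (R1), all $|n'\cdot\gamma|<\delta$, and every noncritical sheet
is known. Now let a critical old sheet pass within $\rho$ of $y$. It
meets $(s-D)K$, at its relay point or at the origin. The point $y$
violates the linear conditions defining this intersection by a bounded
amount. Hoffman's bound gives a point $z$ of the intersection at a
bounded distance from $y$. The ball $B(z,\rho)$ lies in $sK$, so the
sheet is known by (R2).

Let $\ell$ be the lowest level of a new sheet. Every sheet within
$\rho$ of $(s+1)K$ has level below $s+1+D$. If $\ell>s+1+D$, all such
sheets are old and the step is complete. Otherwise
$s-D<\ell\le s+1+D$, and every new sheet within $\rho$ of $(s+1)K$ has
level exactly $\ell$.

{\em Each sheet of that level is started at its relay point.} Let
$H=(n,t)$ be a new sheet of level $\ell$, oriented so that $t>0$. Its
inner part
\[
H^\circ=\{z\in H:\ |m\cdot z|\le(\ell-D)h_m\ \ (m\ne\pm n)\}
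\]
is convex, and it contains the relay point when $s$ is large. For
$z\in H^\circ$, let $\Pi(z)$ be the set of points within $\rho$ of the
radial segment from $z$ to $sK$. If $z\in sK$, the segment is just $z$.
The set $\Pi(z)$ is connected, has bounded size, meets $sK$, and
contains $B(z,\rho)$.

The only new sheet within $\rho$ of $\Pi(z)$ is $H$. Indeed, a sheet at
that distance with normal $m\ne\pm n$ has level below
$(\ell-D)+D=\ell$. One with normal $n$ has a positive offset and level
below $\ell+D$, so it is either old or equal to $H$.

At the relay point $z$, the sheets in condition (b) have levels at most
$\kappa\ell\le s-D$, so they are old. Equation~(\ref{e.relay}) makes
$H$ known on $\Pi(z)$. The tiles covering $\Pi(z)$ are forced, and they
can be attached one after another starting from the cluster.

{\em The sign then spreads over the face.} Once $\Pi(z)$ is covered,
(R2) makes $H$ known on $\Pi(\tilde z)$ for every $\tilde z\in H^\circ$
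within unit distance of $z$. That set is covered in turn. By convexity,
$B(z,\rho)$ is eventually covered for all $z\in H^\circ$. This happens
for each new sheet of level $\ell$ independently of the others.

Finally, let $y\in(s+1)K$, and let a new sheet $H$ pass within $\rho$
of $y$. Since $s+1-(\ell-D)<2D+1$, the point $y$ violates the
conditions defining $H^\circ$ by a bounded amount. Hoffman's bound
gives a point of $H^\circ$ at a bounded distance, where (R2) applies.
All sheets within $\rho$ of $y$ are now known. This includes points
near edges and corners, so the cluster grows to cover $(s+1)K$.

We choose $r$ larger than all the bounded distances used above. We then
choose the seed large enough to exclude mistakes and to cover $sK$ for
one sufficiently large $s$. Induction on $s$ shows that the final
cluster is $X$, which proves result 1.

For result 2, a ``host'' is any list $(L_j,W_j)$ as above, without the
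requirement $L_1=M$, with tiles that are locally determined by its
atoms. Any finitely generated subgroup of rank six in $\QQ^3$ contains
$M$ after rescaling, so other lattices are included. We absorb the
phason shift into the windows. The host is nonsingular if none of its
offsets is zero. We translate one of its atoms to the origin, so that
some $L_j$ contains $M$ and its window contains $0$ in the interior.

We add labels on $M$ using small windows inside that one. The first is
the icosahedron $p'\cdot\xi\le\eta$, where $\eta\in\OO$ is small and
positive; we list it as $(L_1,W_1)$. The others depend on a large
integer $N$. For each nonzero class of $\OO/N$ modulo $\OO$, choose a
representative $w$ with $0<w'<\eta$, and add the dodecahedron
$a'\cdot\xi\le w'$. The labels sit on a fraction $O(\eta^3)$ of the
host atoms.

Take $N$ divisible by the denominators of the host offsets. A fivefold
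host offset cannot lie in $\OO$, since adding an element of
$a\cdot M=\OO$ would then give the offset zero. Hence
\begin{equation}
T_a=\tfrac1N\OO\setminus\OO .
\end{equation}
The singular sheets are again the ten threefold planes, and we define
$X$ by Eq.~(\ref{e.defect}). The host uses no singular sheet, so
erasing the added labels from $X$ leaves exactly the host tiling. Only
the relay points remain to be found.

Let $K_0$ be the dodecahedron $a\cdot z\le1$, with inscribed ball
$B_0$, and put $K_1=(1-\epsilon)K_0+\epsilon B_0$. Let $h_n$ be the
maximum of $n\cdot z$ on $K_1$, so that $h_a=1$. Every boundary point
of $K_1$ has a unique supporting plane. A maximizer for $n$ therefore
satisfies $|m\cdot z|<h_m$ for all $m\ne\pm n$. The point $z_0$ is
interior to a face of $K_0$, so for small $\epsilon$ it is a maximizer
for $b$, and likewise for its rotated images.

These strict inequalities survive when the $h_n$ with $n\notin A$ are
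replaced by nearby rationals. For some $\kappa<1$, the fivefold relay
points found above then remain valid, since $T_a$ is still invariant
under multiplication by $-1/\tau$. Also, for each $n\notin A$ there is
a disk $V_n$ in the plane $n\cdot z=1$ such that (a) holds whenever
$z/t\in V_n$.

For $n\notin A$, the vector $n'$ lies in the cone over a face
$a_1',a_2',a_3'$ of the icosahedron $A'$. Thus $n=\sum_ic_ia_i$ with
$c_i'\ge0$, and vanishing terms can be dropped. Choose a disk $U_n$ in
the plane $n'\cdot\xi=1$ on which all $a_i'\cdot\xi>0$. A point
$z\in M/N$ is then a relay point for $(n,t)$ if
\begin{equation}
z/t\in V_n,\quad z'/t'\in U_n,\quad a_i\cdot z\notin\OO\ \ (i=1,2,3).
\label{e.general}
\end{equation}

One value of $N$ works for all these sheets. Their offsets lie in
$\OO/d$, and neither $d$ nor the disks depend on $N$. The conditions
(\ref{e.general}) are unchanged when $t$ and $z$ are multiplied by the
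same unit. Since $|tt'|\ge d^{-2}$, we may assume that
$|t|,|t'|\ge1/(\tau d)$. The disks $tV_n$ and $t'U_n$ then have radii
bounded below.

If $N$ is sufficiently divisible, the equation $n\cdot z=t$ has
solutions in $M/N$ for every $t\in\OO/d$. They form a coset of
$(M\cap n^\perp)/N$, whose pairs $(z,z')$ are $O(1/N)$-dense in the
product of the two planes. Fix $v\in M\cap n^\perp$ with all
$a_i\cdot v\ne0$, which is possible because no $a_i$ is parallel to
$n$. For large $N$, there are four solutions $z+kv/N$, $k=0,1,2,3$,
that satisfy the first two conditions. Also, none of the differences
$k\,a_i\cdot v/N$ with $k=1,2,3$ lies in $\OO$. Each $i$ therefore
excludes at most one of the four points, and one of them is a relay
point. This proves result 2.

The examples follow from the standard projection
descriptions~\cite{Katz,deBruijn,Baake}. The Ammann tiling uses the
integer span of $A$ and a triacontahedral window. Penrose vertices lie
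in four classes of $\OO+\OO\zeta$ modulo $1-\zeta$, where
$\zeta=\exp(2\pi i/5)$, and have pentagonal windows. In the basis
$1,\zeta$, and the basis $1,\zeta^2$ for the windows, their conjugation
is the one used here. This linear change of coordinates affects only
the value of $r$. We place identical Penrose layers at the heights
$x_3\in\OO$ with $x_3'\in[\frac12,\frac12+\tau]$, which gives a host
whose windows are pentagonal prisms. In both examples the nonsingular
rational phason shifts are dense.

The layers of this stack have thicknesses $1$ and $\tau$ in Fibonacci
order. One may instead make them equally thick and keep the layer type
as a label. The forcing patches in our proof can be taken connected,
and a connected patch converts uniquely between the two descriptions,
up to translation.

The whole procedure has three steps. 1. Flip one of the ten singular
threefold planes as in Eq.~(\ref{e.defect}), and cut out a finite seed
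around the origin. 2. Choose any site on the surface. 3. Attach a tile
there if Rule-F allows it, and return to step 2. No separate vertical
rule or cluster nucleation is involved. If all allowed tiles are
attached in parallel, the passage from $sK$ to $(s+1)K$ takes $O(s)$
rounds, so radius $R$ is reached in $O(R^2)$ rounds.

Several questions remain. The range and the seed are finite, but we
have not estimated their sizes, and we do not claim that a
nearest-vertex rule suffices. The chemical labels are essential to our
construction, and in result 2 they depend on the host and its phason
shift. We have not proved a nonzero growth velocity or stability
against wrong attachments. The results do show that line defects are
not an unavoidable feature of forced growth in three dimensions. One
point defect, the least that Rule-F permits, is enough.

\end{document}
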